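\documentclass[a4paper,UKenglish,cleveref]{lipics-v2021}

\usepackage{xspace}
\usepackage{mathtools}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PTIME}{\ensuremath{\mathsf{P}}\xspace}
\newcommand{\NPTIME}{\ensuremath{\mathsf{NP}}\xspace}
\newcommand{\ER}{\ensuremath{\exists\R}\xspace}
\newcommand{\UR}{\ensuremath{\forall\R}\xspace}
\newcommand{\UER}{\ensuremath{\forall\exists\R}\xspace}
\newcommand{\SUER}{\ensuremath{\forall\exists_{<}\R}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\tx}{\widetilde{x}}
\newcommand{\dH}{d_{\mathrm{H}}}
\newcommand{\dDH}{\vec{d}_{\mathrm{H}}}
\DeclareMathOperator{\dist}{dist}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\sepdot}{\, . \,}
\newcommand{\Hausdorff}{{\normalfont\textsc{Hausdorff}}\xspace}
\newcommand{\DirectedHausdorff}{{\normalfont\textsc{Directed Hausdorff}}\xspace}
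\newtheorem{openproblem}{Open Problem}

\title{A Complexity Trichotomy for the Hausdorff Distance}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[100]{Theory of computation $\rightarrow$ Computational geometry}
\keywords{Hausdorff Distance, Semi-Algebraic Set, Cubic Hypersurface, Quadric, Universal Existential Theory of the Reals}
\hideLIPIcs
\nolinenumbers

\begin{document}

\maketitle

\begin{abstract}
We classify the complexity of deciding whether two semi-algebraic sets have Hausdorff distance at most a given threshold, when each set is described by~$s$ polynomials of degree at most~$d$.
For all fixed~$d$ and~$s$, the problem is in \PTIME if $d=1$ or $(d,s)=(2,1)$, it is \UR-complete if $d=2$ and $s\geq 2$, and it is \UER-complete if $d\geq 3$.
In particular, it is \UER-complete already for the graph of a cubic polynomial and a translate of that graph.
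\end{abstract}

\section{Introduction}

How complicated must two shapes be before it becomes hard to compare them?
Jungeblut, Kleist and Miltzow~\cite{JKM} determined the complexity of the Hausdorff distance for general semi-algebraic sets.
Together with a later theorem of Schaefer and \v{S}tefankovi\v{c}~\cite{SS}, their work shows that the problem is complete for the second level of the real polynomial hierarchy.
Their hard instances use either an unbounded number of quadratic equations or one equation of degree four, and they ask how far the problem can be restricted before this hardness is lost~\cite[Open Problem~3]{JKM}.
In this paper, we answer the question for every fixed degree and every fixed number of polynomials.

\subsection{Problem Definition}

For a point $a\in\R^n$ and a non-empty set $B\subseteq\R^n$, let $\dist(a,B):=\inf_{b\in B}\norm{a-b}$, where $\norm{\cdot}$ is the Euclidean norm.
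The \emph{directed Hausdorff distance} and the \emph{Hausdorff distance} of non-empty sets $A,B\subseteq\R^n$ are
\[
    \dDH(A,B):=\sup_{a\in A}\dist(a,B)
    \quad\text{and}\quad
    \dH(A,B):=\max\bigl\{\dDH(A,B),\dDH(B,A)\bigr\}.
\]
An instance of \Hausdorff consists of a threshold $t\in\N$ and two quantifier-free formulas that describe non-empty sets $A,B\subseteq\R^n$.
The question is whether $\dH(A,B)\leq t$.
In \DirectedHausdorff, the question is whether $\dDH(A,B)\leq t$.
The dimension~$n$ belongs to the input.

\subsection{Concrete Example}
\label{sec:example}

Let~$A$ be the plane curve $w=cv^3$ and let~$B$ be the curve $w=cv^3+1$.
Moving vertically shows that $\dH(A,B)\leq 1$.
Wherever~$A$ has non-zero slope, a slanted segment to~$B$ is shorter than the vertical one.
So only the origin can have distance exactly~$1$ from~$B$.
Whether it does depends on a distant part of~$B$.
For $c=1/2$, we have $v^2+(cv^3+1)^2=1+v^2(1+v+v^4/4)\geq 1$ for all~$v$.
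For $c=1$, the point of~$B$ with $v=-4/5$ lies in the open unit disk.

Two quantifiers are visible here: we look for \emph{some} critical point, at which \emph{all} points of the other curve stay outside of a ball.
We show that in high dimensions this simple situation is as hard as the general problem.

\subsection{Algorithmic Complexity}

We use the bit model.
The classes \ER, \UR and \UER consist of the problems with a polynomial-time many-one reduction to deciding sentences of the form
\[
    \exists X\in\R^n:\varphi(X),\qquad
    \forall X\in\R^n:\varphi(X),\qquad
    \forall X\in\R^n\sepdot\exists Y\in\R^m:\varphi(X,Y),
\]
respectively, where~$\varphi$ is quantifier-free.
Allowing only strict inequalities and no negations in the last form defines the class \SUER.
The main theorem of~\cite{JKM} states that \Hausdorff is \SUER-complete, and $\SUER=\UER$ by~\cite{SS}.

\subsection{Problem and Results}

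Let $\Hausdorff(d,s)$ and $\DirectedHausdorff(d,s)$ be the restrictions in which each of the two formulas has at most~$s$ atoms, all of degree at most~$d$.
Our main result is the following trichotomy.

\begin{theorem}
    \label{thm:main}
    Fix integers $d,s\geq 1$.
    Both $\Hausdorff(d,s)$ and $\DirectedHausdorff(d,s)$ are
    \begin{enumerate}[(i)]
        \item in \PTIME if $d=1$ or $(d,s)=(2,1)$,
        \item \UR-complete if $d=2$ and $s\geq 2$, and
        \item \UER-complete if $d\geq 3$.
    \end{enumerate}
\end{theorem}

Thus we lower the degree needed for \UER-hardness of hypersurfaces from four to three, and this is optimal unless $\PTIME=\UER$.
Moreover, no fixed number of quadrics suffices unless $\UR=\UER$.

The upper bounds hold for arbitrary formulas, while the lower bounds need only equations and the threshold $t=1$.
The hard cubic instances are very special.
Both sets are smooth and diffeomorphic to a Euclidean space, and they are congruent.

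\begin{theorem}
    \label{thm:cubic}
    Given a cubic polynomial~$G$ with graph~$A$ and a translate~$B$ of~$A$ by a rational vector, it is \UER-hard to decide whether $\dH(A,B)\leq 1$.
    The same holds for $\dDH(A,B)\leq 1$.
\end{theorem}

Feasibility of any fixed number of quadratic equations is decidable in polynomial time~\cite{GP}.
In contrast, two such equations already make the Hausdorff distance hard.

\begin{theorem}
    \label{thm:quadrics}
    Given compact sets~$A$ and~$B$, each defined by two quadratic equations, it is \UR-hard to decide whether $\dH(A,B)\leq 1$.
    The same holds for $\dDH(A,B)\leq 1$.
\end{theorem}

Cubic hypersurfaces are unbounded, so one may ask what happens for compact sets.
Exactly one case of the classification changes.

\begin{corollary}
    \label{cor:compact}
    If~$A$ and~$B$ are promised to be compact, then the case $(d,s)=(3,1)$ is in \PTIME, and all other cases are as in \cref{thm:main}.
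\end{corollary}

\subsection{Related Work}

\subsubsection{Computing the Hausdorff Distance}

Dobbins, Kleist, Miltzow and Rz\k{a}\.{z}ewski~\cite{DKMR} observed that \Hausdorff is in \UER and asked whether it is complete.
This was settled by~\cite{JKM} and~\cite{SS}, which are the closest predecessors of our work; see also the compendium~\cite[A43]{compendium}.
The two restricted hard cases mentioned above are from~\cite[Corollary~3]{JKM}.
In unbounded dimension, K\"onig~\cite{Koenig} studies the Hausdorff distance of polytopes, and Bach~\cite[Appendix~E]{Bach} considers the Hausdorff distance of two ellipsoids.

\subsubsection{Polynomials of Low Degree}

Barvinok~\cite{Barvinok} showed that a fixed number of homogeneous quadratic equations can be tested for a non-trivial solution in polynomial time.
Grigoriev and Pasechnik~\cite{GP} removed the homogeneity assumption.
Our upper bounds combine their algorithm and the classical S-lemma~\cite{PT} with standard arguments; the main contribution of this paper lies in the matching lower bounds.

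Nesterov~\cite{Nesterov} proved that maximizing a cubic form over the sphere is \NPTIME-hard.
We borrow his idea of representing a sum of squares of quadratic forms by a cubic form in more variables.
A recent preprint of Majumdar~\cite{Majumdar} addresses \ER-hardness for the spectral norm of tensors.
These problems have only one block of quantifiers.

\subsubsection{The (Universal) Existential Theory of the Reals}

D'Costa, Lefaucheux, Neumann, Ouaknine and Worrell~\cite{DCosta} showed that the variables of a strict $\forall\exists$-sentence may be confined to $[-1,1]$.
This is the starting point of our reduction for cubics.
Two recent preprints~\cite{Meiburg,OpenAI} place \UER in the counting hierarchy.
We do not use these upper bounds.

\subsection{Techniques and Proof Overview}

The reduction in~\cite{JKM} reaches degree four by summing squares of quadratic equations.
Then the zero set can have small dimension, and it contains only the intended points.
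A cubic does not allow this: its zero set meets almost every line, and we have to control all of these points exactly.

We let~$A$ be the graph of a cubic polynomial and~$B$ be essentially~$A$ shifted upwards by~$1$.
As in \cref{sec:example}, only points of~$A$ that are almost critical can be far from~$B$.
We arrange that the relevant ones correspond to the values~$x$ of the universally quantified variables.
The unit ball around such a point touches~$B$ at its top, and it touches~$B$ a second time exactly if~$x$ has a witness.

It remains to break these ties, as we need a distance strictly above~$1$ for a false sentence.
For this, the point on~$A$ also chooses a parameter~$\delta$.
The parameter moves the top contact out of the ball by about~$\delta^4$, and it moves every other contact into the ball by about~$\delta^2$.
If~$x$ has no witness, then a small $\delta>0$ frees the ball from~$B$.
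If every~$x$ has a witness, then no choice of~$\delta$ does.

For two quadrics, we construct a set~$B$ that touches the unit sphere from outside along a prescribed number of smaller spheres.
The set~$A$ looks like a quadratic cone near the origin.
Moving from the origin into~$A$ increases the distance to~$B$ only if the direction satisfies one norm inequality for each of the smaller spheres.
Finding such a direction is \ER-hard.

\subsection{Organization}

\Cref{sec:prelim} fixes notation, and \cref{sec:toolbox} collects known tools and derives two normal forms.
We prove \cref{thm:cubic} in \cref{sec:cubic} and \cref{thm:quadrics} in \cref{sec:quadrics}.
\Cref{sec:membership} contains the upper bounds and completes the proof of \cref{thm:main}.
Compact sets are treated in \cref{sec:compact}, and \cref{sec:open} lists open problems.

\section{Preliminaries}
\label{sec:prelim}

An \emph{atom} has the form $P\circ 0$, where~$P$ is a polynomial with integer coefficients and $\circ\in\{<,\leq,=,\neq,\geq,>\}$.
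A \emph{quantifier-free formula} is a Boolean combination of atoms.
As in~\cite{JKM}, polynomials are given as sums of monomials, with binary coefficients and unary exponents.
We freely use rational coefficients, since denominators can be cleared.
A \emph{quadratic} polynomial has degree at most two, and a \emph{form} is a homogeneous polynomial.
We identify a quadratic form with its symmetric matrix and write $M\succ 0$ if~$M$ is positive definite.

\section{Toolbox for Semi-Algebraic Sets}
\label{sec:toolbox}

\subsection{Tools from the Literature}

We reduce from the following two problems.

\begin{theorem}
    \label{thm:sources}
    \begin{enumerate}[(i)]
        \item {\normalfont\cite{DCosta,SS}} It is \UER-hard to decide sentences $\forall\xi\in[-1,1]^\ell\sepdot\exists\zeta\in[-1,1]^k:\varphi(\xi,\zeta)$, where~$\varphi$ is built from atoms $P<0$ using~$\land$ and~$\lor$.
        \item {\normalfont\cite{AAM}} It is \ER-hard to decide whether a system of equations of the forms $x=1$, $x+y=z$ and $xy=1$ has a solution with all variables in $[1/2,2]$.
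    \end{enumerate}
\end{theorem}

The next lemma is a consequence of quantifier elimination and the Ball Theorem.

\begin{lemma}[{\cite{DCosta}; \cite[Section~3.1]{JKM}}]
    \label{lem:gap}
    Given a formula $\psi(\eps)$ in prenex normal form with one free variable and at most two blocks of quantifiers, we can compute in polynomial time an integer~$N$, bounded by a polynomial in the length of~$\psi$, with the following property.
    If $\psi(\eps)$ holds for some $\eps>0$, then it holds for some $\eps\geq 2^{-2^N}$.
\end{lemma}

The remaining results are needed only for the upper bounds.

\begin{theorem}
    \label{thm:algorithms}
    \begin{enumerate}[(i)]
        \item {\normalfont\cite[Chapter~14]{BPR}} Sentences about the reals with a fixed number of variables can be decided in polynomial time.
        \item {\normalfont\cite{GP}} Whether~$k$ quadratic polynomials in~$n$ variables have a common real zero can be decided with $n^{O(k)}$ arithmetic operations and comparisons on the coefficients.
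        \item {\normalfont\cite{EHM}} A problem is in \ER if and only if its yes-instances have certificates, consisting of polynomially many real numbers, that a real RAM can verify in polynomial time.
    \end{enumerate}
\end{theorem}

\begin{theorem}
    \label{thm:slemma}
    \begin{enumerate}[(i)]
        \item {\normalfont(S-lemma, see~\cite{PT})} Let $f,g$ be quadratic polynomials such that~$f$ is positive somewhere and $g\geq 0$ on $\{f\geq 0\}$. Then $g-\lambda f\geq 0$ everywhere for some $\lambda\geq 0$.
        \item {\normalfont(Finsler~\cite{Finsler})} Let $F,P$ be quadratic forms. Then~$P$ is positive at all non-zero zeros of~$F$ if and only if $P+\mu F\succ 0$ for some $\mu\in\R$.
    \end{enumerate}
\end{theorem}

\subsection{Two Normal Forms}

We begin with a standard observation.

\begin{lemma}
    \label{lem:cholesky}
    Given a rational matrix $M\succ 0$, we can compute in polynomial time a rational, possibly rectangular, matrix~$L$ with $M=L^{\mathsf T}L$.
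\end{lemma}

\begin{proof}
    Gaussian elimination writes the form~$M$ as a sum of squares of rational linear forms with positive rational weights.
    A weight $a/b$ equals $ab/b^2$.
    By its binary expansion, the integer~$ab$ is a sum of $O(\log(2ab))$ powers of four.
    Hence each weight is a short sum of rational squares.
\end{proof}

Let $q_1,\ldots,q_k$ be quadratic forms on $\R^n\times\R^m$, where $n\geq 3$.
We call a unit vector $x\in\R^n$ \emph{good} if it has a \emph{witness}, that is, a vector $y\in\R^m$ with $\norm{y}^2=5/3$ and $q_j(x,y)=0$ for all~$j$.
The value~$5/3$ is chosen for later convenience.

\begin{lemma}
    \label{lem:sphere}
    Given rational quadratic forms $q_1,\ldots,q_k$, it is \UER-hard to decide whether all unit vectors are good.
    This remains true for instances in which
    \begin{enumerate}[(i)]
        \item some unit vector is good, and
        \item if some unit vector is not good, then there is one with $x_1=x_2=0$.
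    \end{enumerate}
\end{lemma}

\begin{proof}
    Let~$\Phi$ be a sentence as in \cref{thm:sources}(i).
    Adding a new universally quantified variable~$\xi'$ and the disjunct $\xi'<0$ does not change its truth value, so we assume that this has been done.
    Obtain a continuous function $M(\xi,\zeta)$ from~$\varphi$ by replacing each atom $P<0$ by~$P$, each~$\land$ by~$\max$ and each~$\lor$ by~$\min$.
    Then~$\varphi$ is equivalent to $M<0$.
    If~$\Phi$ is true, then $\max_\xi\min_\zeta M<0$ by compactness.
    The condition $M+\eps<0$ is expressed by~$\varphi$ with each~$P$ replaced by $P+\eps$.
    So \cref{lem:gap} yields an~$N$ such that~$\Phi$ is equivalent to
    \[
        \forall\xi\in[-1,1]^\ell\sepdot\exists\zeta\in[-1,1]^k: M(\xi,\zeta)+2^{-2^N}\leq 0.
    \]

    Let $n:=\ell+3$.
    For a unit vector $x\in\R^n$, define $\xi(x)\in[-1,1]^\ell$ by $\xi_i(x):=\min\{1,2\ell x_{i+3}^2-1\}$.
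    Say that~$x$ is \emph{accepted} if the inequality above has a solution~$\zeta$ in the cube for $\xi=\xi(x)$.
    Every point of $[-1,1]^\ell$ equals $\xi(x)$ for a unit vector with $x_1=x_2=0$, because~$x_3$ can absorb the missing length.
    Every~$x$ with $\xi'(x)=-1$ is accepted.
    It therefore suffices to construct forms for which good and accepted mean the same.

    We introduce a variable for each~$\zeta_j$ and for each intermediate result in the evaluation of $M(\xi(x),\zeta)+2^{-2^N}$.
    Here $2^{-2^N}$ is obtained from~$1/2$ by squaring~$N$ times.
    Sums and products are quadratic equations.
    We express $c=\max\{a,b\}$ by $(c-a)(c-b)=0$, $c\geq a$ and $c\geq b$, and minima analogously.
    We add the final inequality and the conditions $\zeta_j^2\leq 1$.
    Then we turn each inequality $P\geq 0$ into an equation $P=\sigma^2$ with a new variable~$\sigma$.
    The result is a system of quadratic equations in~$x$ and new variables~$y'$.
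    For a unit vector~$x$, it is solvable if and only if~$x$ is accepted, and all solutions are bounded by $2^{\mathrm{poly}(\abs{\Phi})}$.
    After rescaling~$y'$, all solutions satisfy $\norm{y'}\leq 1/2$.

    Finally, we make each equation homogeneous of degree two with a new variable~$y_0$ and add the equation $y_0^2=\norm{x}^2$.
    Let $y:=(y_0,y',y_*)$, where~$y_*$ occurs in no equation.
    If~$x$ is accepted, then $y_0=1$ and a suitable~$y_*$ give a witness.
    Conversely, a witness has $y_0=\pm 1$ and shows that~$y_0x$ is accepted.
    Since $\xi(-x)=\xi(x)$, so is~$x$.
\end{proof}

The second normal form uses repeated squaring in a way that tolerates errors.

\begin{lemma}
    \label{lem:balls}
    Given a rational quadratic polynomial~$Q$ on $\R^{n_1}\times\cdots\times\R^{n_k}$, it is \ER-hard to decide whether~$Q$ has a zero $(\alpha_1,\ldots,\alpha_k)$ with $\norm{\alpha_i}<1$ for all~$i$.
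\end{lemma}

\begin{proof}
    Take a system as in \cref{thm:sources}(ii) and enforce the range of each variable~$x$ by an equation $(x-1/2)(2-x)=\sigma^2$.
    After rescaling, we have quadratic equations $f_j(\zeta)=0$ whose real solutions all satisfy $\norm{\zeta}\leq 1/2$.
    By compactness and \cref{lem:gap}, we can compute an~$N$ such that, if there is no solution, then $\max_j\abs{f_j}\geq 2^{-2^N}$ on the closed unit ball.

    \subparagraph*{A small variable.}
    Let $\xi:=(\zeta,\delta_0,\ldots,\delta_N,\xi_*)$.
    Let $g_1,\ldots,g_r$ be the polynomials~$f_j$ together with $\delta_0-1/4$ and $\delta_i-\delta_{i-1}^2$ for $1\leq i\leq N$.
    Put $\Gamma(\xi):=\max_j\abs{g_j(\xi)}$ and $\delta_i^*:=4^{-2^i}$.
    If the system is solvable, then there is a unit vector~$\xi$ with $\Gamma(\xi)=0$ and $\delta_N=\delta_N^*>0$.
    We claim that otherwise
    \begin{equation}
        \label{eqn:chain}
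        \abs{\delta_N}\leq 16\,\Gamma(\xi)\qquad\text{whenever }\norm{\xi}\leq 1.
    \end{equation}
    This is clear if $\Gamma\geq 1/16$.
    If $\Gamma<1/16$, then $\abs{\delta_i-\delta_i^*}\leq 4\Gamma$ by induction, since the inductive step gives the bound $\Gamma+4\Gamma(1/2+4\Gamma)\leq 4\Gamma$.
    As $\delta_N^*\leq 2^{-2^N}\leq\Gamma$, the claim follows.

    \subparagraph*{Construction of~$Q$.}
    Let~$1/\lambda$ be four times the sum of the absolute values of all coefficients of the~$g_j$.
    Then $\lambda\leq 1$, and each $(1+\norm{\xi}^2)/2\pm\lambda g_j(\xi)$ is a positive definite form evaluated at $(1,\xi)$.
    By \cref{lem:cholesky}, it equals $\norm{L_j^\pm(\xi)}^2$ for a rational affine map~$L_j^\pm$.
    The blocks of variables of~$Q$ are~$\xi$ and~$2r$ further blocks~$\alpha_j^\pm$.
    We define
    \[
        D:=1-\norm{\xi}^2+\sum_{j,\pm}\Bigl(1-\norm{\alpha_j^\pm}^2+\norm{\alpha_j^\pm-L_j^\pm(\xi)}^2\Bigr)
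        \quad\text{and}\quad
        Q:=\frac{\lambda^2}{5000}\,\delta_N^2-D.
    \]

    \subparagraph*{Equivalence.}
    If the system is solvable, take the unit vector~$\xi$ from above and $\alpha_j^\pm:=L_j^\pm(\xi)$.
    All blocks are unit vectors, $D=0$ and $Q>0$.
    Since $Q(0)<0$, there is a zero on the open segment between this point and the origin.

    If the system is not solvable, consider a point whose blocks all have norm less than~$1$.
    Then $D>0$.
    If $D>1$, then clearly $Q<0$.
    If $D\leq 1$, then $\norm{\xi}^2\geq 1-D$ and $\norm{L_j^\pm(\xi)}\leq 1+\sqrt{D}$ give
    \[
        \pm\lambda g_j(\xi)\leq(1+\sqrt{D})^2-1+D/2\leq 4\sqrt{D}.
    \]
    By~\eqref{eqn:chain}, we get $\lambda^2\delta_N^2\leq 4096D$ and again $Q<0$.
\end{proof}

\section{\texorpdfstring{\UER}{UER}-Hardness for One Cubic}
\label{sec:cubic}

Throughout this section, we fix an instance $q_1,\ldots,q_k$ from \cref{lem:sphere}.
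We first encode its good vectors in the maximizers of a cubic form.
The variables of this form are $p=(p_0,u,\tx,y)$, where $p_0\in\R$, $\tx\in\R^n$, $y\in\R^m$, and~$u$ is a further non-empty block.

\begin{lemma}
    \label{lem:form}
    We can compute in polynomial time a rational cubic form~$T(p)$, of degree at most one in~$u$, with the following properties.
    \begin{enumerate}[(i)]
        \item If $\norm{p}=1$, then $T(p)\leq 1-(p_0-1/2)^2/6$. In particular, $\abs{T(p)}\leq\norm{p}^3$ for all~$p$.
        \item The set $Z:=\{p\mid\norm{p}=1,\ T(p)=1\}$ is defined by quadratic equations that are computable in polynomial time. Its projection to the $\tx$-coordinates is $\{x/2\mid x\text{ is good}\}$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Write $\omega:=(\tx,y)$.
    We add $q_0(\omega):=5\norm{\tx}^2-3\norm{y}^2$ to the forms, which does not change the witnesses.
    Write $q_j(\omega)=\ip{g_j}{\omega\otimes\omega}$ and let $c:=1/(1+\sum_j\norm{g_j}^2)$.
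    The matrix $\frac{27}{16}I-c\sum_jg_jg_j^{\mathsf T}$ is positive definite.
    So \cref{lem:cholesky} yields a vector~$R(\omega)$ of rational quadratic forms with
    \[
        \norm{R(\omega)}^2=\tfrac{27}{16}\norm{\omega}^4-c\sum_jq_j(\omega)^2.
    \]
    We define $T(p):=\frac94p_0\norm{\omega}^2+\ip{u}{R(\omega)}$.

    Let $\norm{p}=1$.
    Put $U:=(p_0,\norm{u})$, $U^*:=(1/2,1/\sqrt{12})$ and $D:=\norm{U-U^*}^2$.
    We have $\norm{U^*}^2=1/3$ and $\ip{U}{U^*}\geq-1/2$, so $D\leq 7/3$.
    The Cauchy--Schwarz inequality and $ab\leq(a+b)^2/4$ give
    \[
        T(p)\leq\tfrac92\norm{\omega}^2\ip{U}{U^*}
        =\tfrac94\bigl(1-\norm{U}^2\bigr)\bigl(\norm{U}^2+\tfrac13-D\bigr)
        \leq\bigl(1-\tfrac34D\bigr)^2\leq 1-\tfrac16D.
    \]
    This proves~(i); the second statement follows because~$T$ is odd and homogeneous.

    If $T(p)=1$, then $D=0$ and the first inequality is tight.
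    This forces
    \[
        p_0=\tfrac12,\qquad\norm{\omega}^2=\tfrac23,\qquad q_j(\omega)=0\ \text{ for all }j,\qquad 3u=R(\omega).
    \]
    Conversely, these equations imply $\norm{R(\omega)}^2=3/4$, hence $\norm{p}=1$ and $T(p)=1$.
    So they define~$Z$.
    Because of~$q_0$, the conditions on~$\omega$ say exactly that~$2\tx$ is a unit vector with witness~$2y$.
\end{proof}

Next, we bend a graph so that it touches the unit sphere at its top and at the points given by~$Z$.
For $0\leq\rho\leq 1$, let $\Lambda(\rho):=1-\sqrt{1-\rho^2}$.
Note that $\rho^2/2\leq\Lambda(\rho)\leq\rho^2$ and
\begin{equation}
    \label{eqn:Lambda}
    \Lambda\bigl(\sqrt{\rho^2+\nu^2}\bigr)\geq\Lambda(\rho)+\nu^2/2\qquad\text{if }\rho^2+\nu^2\leq 1.
\end{equation}
We fix the constants
\[
    \rho_0:=\tfrac{24}{25},\qquad\beta:=\tfrac{\rho_0}{2},\qquad c_2:=\tfrac{275}{224}\approx 1.228,\qquad c_3:=\tfrac{1875}{896}\approx 2.093,
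\]
and define $W(p):=\Lambda(\norm{p})+c_2\norm{p}^2-c_3T(p)$ for $\norm{p}\leq 1$.

\begin{lemma}
    \label{lem:W}
    We have $W(p)\geq p_0^2(p_0-\beta)^2/5$, and $W(p)=0$ if and only if $p=0$ or $p\in\rho_0Z$.
    Moreover, $W(p)\geq\norm{p}^2$ for $\norm{p}\leq 3/10$.
\end{lemma}

\begin{proof}
    The power series $\Lambda(\rho)/\rho^2=1/2+\rho^2/8+\cdots$ has non-negative coefficients, so its second derivative is at least~$1/4$ on $[0,1)$.
    Its tangent at~$\rho_0$ is $c_3\rho-c_2$.
    Hence $\Lambda(\rho)+c_2\rho^2-c_3\rho^3\geq\rho^2(\rho-\rho_0)^2/8$ on $[0,1]$, with equality at~$\rho_0$.
    For $\rho:=\norm{p}$, we get
    \[
        W(p)\geq\tfrac18\rho^2(\rho-\rho_0)^2+c_3\bigl(\rho^3-T(p)\bigr),
    \]
    again with equality if $\rho=\rho_0$.
    Both summands are non-negative, which determines the zeros of~$W$.
    By \cref{lem:form}(i), we have $\rho^3-T(p)\geq\rho(p_0-\rho/2)^2/6$.
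    Thus
    \[
        W(p)\geq\rho^2\Bigl(\tfrac18(\rho-\rho_0)^2+\tfrac13(p_0-\rho/2)^2\Bigr)\geq\tfrac15p_0^2(p_0-\beta)^2,
    \]
    where the last step is the Cauchy--Schwarz inequality for $p_0-\beta=(\rho-\rho_0)/2+(p_0-\rho/2)$.
    The final statement follows from $W(p)\geq(1/2+c_2-c_3\rho)\rho^2$.
\end{proof}

\begin{proof}[Proof of \cref{thm:cubic}]
    We construct~$A$ and~$B$ and then show two statements.
    If some unit vector is not good, then $\dDH(A,B)>1$.
    If all unit vectors are good, then $\dH(A,B)\leq 1$.

    \subparagraph*{Construction of~$A$ and~$B$.}
    The variables are $v=(x,z,p)$ with $x\in\R^n$ and $z\in\R^3$.
    Let $\eps:=1/20$ and $\mu:=10^{-6}$.
    We define
    \begin{align*}
        e(x)&:=\bigl(\norm{x}^2-1,\ x_2-x_1^2,\ x_2^2\bigr),\\
        K(x,p)&:=p_0^2-2p_0\ip{x}{\tx}+\norm{\tx}^2+\beta p_0\bigl(\norm{x}^2-1\bigr),\\
        G(v)&:=c_2\norm{p}^2-c_3T(p)+\eps\bigl(K(x,p)-\tx_1^2/4+\ip{z}{e(x)}\bigr).
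    \end{align*}
    The polynomial~$G$ is cubic.
    The purpose of~$K$ is to tie~$\tx$ to~$x$, as can be seen from the identity
    \begin{equation}
        \label{eqn:K}
        K(x,p)=\norm{p_0x-\tx}^2+p_0(\beta-p_0)\bigl(\norm{x}^2-1\bigr).
    \end{equation}
    With $\eta(v):=\mu^2x_2^2$, let
    \[
        A:=\{(v,w)\mid w=G(v)\}\quad\text{and}\quad B:=\{(v,w)\mid w=G(v)+1+\eta(v)\}.
    \]
    The set~$B$ is obtained by translating~$A$ by~$1$ in direction~$w$ and by $-\mu^2/\eps$ in direction~$z_3$.

    For $\norm{h}\leq 1$, put $E_v(h):=G(v+h)-G(v)+\Lambda(\norm{h})$.
    The point $(v,G(v))$ lies below the graph~$B$.
    So the closed unit ball around it meets~$B$ if and only if some point of its upper hemisphere lies on or above~$B$.
    That is,
    \begin{equation}
        \label{eqn:criterion}
        \dist\bigl((v,G(v)),B\bigr)\leq 1
        \iff
        E_v(h)+\eta(v+h)\leq 0\ \text{ for some }\norm{h}\leq 1.
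    \end{equation}

    \subparagraph*{Some unit vector is not good.}
    By \cref{lem:sphere}, there is such a vector~$x^*$ with $x_1^*=x_2^*=0$.
    Let $v_0:=(x^*,0,0)$, so $G(v_0)=0$.
    We first show that $E_{v_0}(h)>0$ for all $h\neq 0$.

    Write $h=(\xi,z,p)$, $x=x^*+\xi$ and $\nu^2=\norm{\xi}^2+\norm{z}^2$.
    From $\norm{\xi}\leq 1$, we get $\abs{\norm{x}^2-1}\leq 3\norm{\xi}$ and $\norm{e(x)}\leq 4\norm{\xi}$.
    Using \cref{lem:W} and $x_1=\xi_1$, we obtain
    \begin{align*}
        \abs{\ip{z}{e(x)}}&\leq 2\nu^2,\\
        \abs[\big]{p_0(\beta-p_0)(\norm{x}^2-1)}&\leq 3\nu\sqrt{5W(p)}\leq 4\bigl(W(p)+\nu^2\bigr),\\
        \tx_1^2/4&\leq\bigl(\norm{p_0x-\tx}^2+\nu^2\bigr)/2.
    \end{align*}
    Together with~\eqref{eqn:Lambda} and~\eqref{eqn:K}, this yields
    \begin{align}
        E_{v_0}(h)&\geq W(p)+\tfrac12\nu^2+\tfrac1{20}\Bigl(\tfrac12\norm{p_0x-\tx}^2-4W(p)-\tfrac{13}{2}\nu^2\Bigr)\notag\\
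        &\geq\tfrac16\bigl(W(p)+\nu^2\bigr)+\tfrac1{40}\norm{p_0x-\tx}^2.
        \label{eqn:positive}
    \end{align}
    Suppose that the last expression vanishes for some $h\neq 0$.
    Then $\nu=0$ and $p\in\rho_0Z$, so $p_0=\beta$ and $\tx=\beta x^*$.
    Hence $p/\rho_0$ is a point of~$Z$ that projects to $x^*/2$.
    This contradicts \cref{lem:form}(ii), as~$x^*$ is not good.

    Now we perturb~$v_0$.
    For small $\delta>0$, obtain the unit vector~$x^\delta$ from $\sqrt{1-\delta^2-\delta^4}\,x^*$ by setting its first two coordinates to~$\delta$ and~$\delta^2$.
    Let $v_\delta:=(x^\delta,0,0)$.
    We have $e(x^\delta)=(0,0,\delta^4)$, and the only non-zero partial derivative of~$G$ at~$v_\delta$ is $\partial G/\partial z_3=\eps\delta^4$.

    By~\eqref{eqn:positive} and \cref{lem:W}, we have $E_{v_0}(h)\geq\norm{h}^2/6$ near $h=0$.
    So all eigenvalues of the Hessian of~$E_{v_0}$ at~$0$ are at least~$1/3$.
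    By continuity, there is an $h_0\in(0,1)$ such that all eigenvalues of the Hessian of~$E_{v_\delta}$ are at least~$1/4$ for $\norm{h}\leq h_0$ and all small~$\delta$.
    Further, $\eta(v_\delta+h)\geq\mu^2\delta^4/2-\mu^2\norm{h}^2$.
    For $\norm{h}\leq h_0$ and small~$\delta$, it follows that
    \[
        E_{v_\delta}(h)+\eta(v_\delta+h)
        \geq\tfrac12\mu^2\delta^4-\eps\delta^4\norm{h}+\tfrac1{16}\norm{h}^2
        \geq\tfrac12\mu^2\delta^4-4\eps^2\delta^8>0.
    \]
    On the compact set $h_0\leq\norm{h}\leq 1$, the function~$E_{v_0}$ is positive.
    Hence so is~$E_{v_\delta}$ for small~$\delta$, and $\eta\geq 0$.
    By~\eqref{eqn:criterion}, we conclude that $\dDH(A,B)>1$.

    \subparagraph*{All unit vectors are good.}
    Fix an arbitrary $v=(x,z,p)$ and write $\eta=\eta(v)$, $e=e(x)$ and $\gamma=\abs{x_2}$.
    Let $a\in A$ and $b\in B$ be the points above~$v$.
    We show in three steps that $\dist(a,B)\leq 1$ and $\dist(b,A)\leq 1$.

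    \emph{Step 1: Moving in~$z$.}
    If~$x$ and~$p$ are kept fixed, then~$A$ and~$B$ become parallel hyperplanes in the $(z,w)$-space, at distance $(1+\eta)/\sqrt{1+\eps^2\norm{e}^2}$.
    So we are done unless $\eps^2\norm{e}^2<2\eta+\eta^2$, which we now assume.
    Since $\eta=\mu^2\gamma^2$ and $\norm{e}\geq\gamma^2$, this forces $0<\gamma<1$.
    Consequently,
    \begin{equation}
        \label{eqn:residual}
        \eta\leq\mu^2\quad\text{and}\quad\norm{e}\leq\sqrt{3\eta}/\eps\leq 35\mu\gamma.
    \end{equation}
    In particular, $x_2\geq x_1^2-\norm{e}>-\gamma$, so $x_2=\gamma$.
    We also get $x_1^2\geq\gamma/2$ and $1/2\leq\norm{x}^2\leq 2$.

    \emph{Step 2: From~$b$ to~$A$.}
    As a function of the coordinate~$u_1$, the polynomial~$G$ is $c_2u_1^2$ plus an affine function.
    So one of the two steps~$h$ of length~$3/5$ along this coordinate increases~$G$ by at least~$9/25$.
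    The point $(v+h,\ G(v)+1/5+\eta)$ has distance~$1$ from~$b$ and lies below~$A$.
    As~$b$ lies above~$A$, we get $\dist(b,A)\leq 1$.

    \emph{Step 3: From~$a$ to~$B$.}
    We keep~$x$ and~$z$ fixed, so~$\eta$ does not change.
    Write
    \[
        H(p'):=G(x,z,p')-G(x,z,0)=\lambda p_0'+H_2(p')-c_3T(p'),
    \]
    where $\lambda=\eps\beta(\norm{x}^2-1)$ and~$H_2$ is a quadratic form.
    By~\eqref{eqn:residual} and $\norm{x}^2\leq 2$, we have $\abs{\lambda}\leq\mu\gamma$ and $\norm{p'}^2\leq H_2(p')\leq 2\norm{p'}^2$.
    In view of~\eqref{eqn:criterion}, we need a point~$p'$ with $\norm{p'-p}\leq 1$ and
    \begin{equation}
        \label{eqn:goal}
        H(p')-H(p)+\Lambda(\norm{p'-p})\leq-\eta.
    \end{equation}
    We distinguish two cases according to $\rho:=\norm{p}$.

    \emph{Case $\rho\geq 40\mu\gamma$.}
    Here we move along the line through~$0$ and~$p$.
    Let $f(r):=H(rp/\rho)=a_1r+a_2r^2+a_3r^3$.
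    Then $\abs{a_1}\leq\rho/40$, $1\leq a_2\leq 2$ and $\abs{a_3}\leq 3$.
    With $\kappa:=a_2+3a_3\rho$, we have
    \[
        f(\rho+\sigma)-f(\rho)=f'(\rho)\sigma+\kappa\sigma^2+a_3\sigma^3
        \quad\text{and}\quad
        f'(\rho)=a_1+(a_2+\kappa)\rho.
    \]
    If $\kappa\leq-3/4$, then one of the steps $\sigma=\pm 1/2$ decreases~$f$ by at least~$3/16$.
    As $\Lambda(1/2)<1/7$, this gives~\eqref{eqn:goal}.
    If $\kappa>-3/4$, then $f'(\rho)\geq\rho/5$.
    For $\sigma:=\min\{\rho,1\}/150$, we have $(6+9\rho)\sigma\leq\rho/10$, and therefore
    \[
        f(\rho-\sigma)-f(\rho)+\Lambda(\sigma)
        \leq-\frac{\rho\sigma}{5}+(6+9\rho)\sigma^2
        \leq-\frac{\rho\sigma}{10}
        \leq-\frac{(40\mu\gamma)^2}{1500}\leq-\eta.
    \]

    \emph{Case $\rho<40\mu\gamma$.}
    Here we use that $x/\norm{x}$ is good.
    By \cref{lem:form}, there is a point $p'\in\rho_0Z$ with $p_0'=\beta$ and $\tx'=\beta x/\norm{x}$.
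    It satisfies $W(p')=0$.
    By~\eqref{eqn:K}, we have $K(x,p')=\beta^2(\norm{x}-1)^2\leq\norm{e}^2$.
    Moreover, $(\tx_1')^2\geq\beta^2\gamma/4\geq\gamma/18$.
    Thus
    \[
        H(p')+\Lambda(\rho_0)=W(p')+\eps\bigl(K(x,p')-(\tx_1')^2/4\bigr)\leq\frac{\norm{e}^2}{20}-\frac{\gamma}{1440}.
    \]
    We have $\norm{p'-p}\leq\rho_0+\rho\leq 0.97$, and the derivative of~$\Lambda$ is at most~$4$ on $[0,0.97]$.
    So $\Lambda(\norm{p'-p})\leq\Lambda(\rho_0)+4\rho$.
    Also, $H(p)\geq-\mu\rho+\rho^2-3\rho^3\geq-\rho$.
    Altogether,
    \[
        H(p')-H(p)+\Lambda(\norm{p'-p})+\eta
        \leq\frac{\norm{e}^2}{20}-\frac{\gamma}{1440}+5\rho+\eta
        \leq\gamma\Bigl(63\mu^2+200\mu-\frac1{1440}\Bigr)<0.
    \]
    This proves~\eqref{eqn:goal}.
    As~$v$ was arbitrary, we conclude that $\dH(A,B)\leq 1$.
\end{proof}

The points $(v_\delta,0)$ lie in the coordinate subspace $\{z=0,\ p=0,\ w=0\}$, which is contained in~$A$.
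Hence the proof also shows \UER-hardness for the directed Hausdorff distance from a coordinate subspace to a cubic hypersurface.

\section{\texorpdfstring{\UR}{UR}-Hardness for Two Quadrics}
\label{sec:quadrics}

Let~$Q$ be an instance from \cref{lem:balls}.
We work in $\R\times\R\times\R^{n_1}\times\cdots\times\R^{n_k}$ and write its points as $b=(b_*,b_0,b_1,\ldots,b_k)$.
For $0\leq i\leq k$, let
\[
    m_i:=2+\frac ik,\qquad\theta_i:=\frac{2m_i}{m_i^2+1},\qquad\sigma_i:=\frac{m_i^2-1}{m_i^2+1}.
\]
The~$\theta_i$ are distinct rational numbers in $[3/5,4/5]$, and $\theta_i^2+\sigma_i^2=1$.
Let~$S_i$ be the sphere given by $b_*=\theta_i$, $\norm{b_i}=\sigma_i$ and $b_j=0$ for all $j\in\{0,\ldots,k\}\setminus\{i\}$.
With
\[
    M_j(b):=\sum_{i=0}^k\theta_i^{\,j}\,\frac{\norm{b_i}^2}{\sigma_i^2}\quad(j=0,1,2)
    \qquad\text{and}\qquad
    V(b):=M_2(b)-b_*^2,
\]
we define a set by two quadratic equations:
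\[
    B:=\bigl\{b\mid M_1(b)=b_*,\ \ M_0(b)-1=\tfrac98V(b)\bigr\}.
\]
One should think of~$V$ as a variance, which vanishes only if all weight lies on a single block.

\begin{lemma}
    \label{lem:B}
    Every $b\in B$ satisfies $1\leq\norm{b}^2\leq 33/32$, $b_*\geq 3/5$ and $\abs{b_0}\leq 1$.
    The set of unit vectors in~$B$ is $S_0\cup\cdots\cup S_k$.
\end{lemma}

\begin{proof}
    Let $b\in B$.
    Since $\sigma_i^2=1-\theta_i^2$, we have $\norm{b}^2=b_*^2+M_0-M_2=1+V/8$.
    The Cauchy--Schwarz inequality gives $b_*^2=M_1^2\leq M_0M_2$, so $V\geq(1-M_0)M_2$.
    If $M_0<1$, then $V\geq 0$, which contradicts the second equation of~$B$.
    Hence $M_0\geq 1$ and $V\geq 0$.
    It follows that $b_*=M_1\geq 3/5$ and $V\leq M_1-M_1^2\leq 1/4$.
    This proves the bounds on~$\norm{b}$ and~$b_*$, and these imply the bound on~$b_0$.

    If $\norm{b}=1$, then $V=0$ and $M_0=1$, so the Cauchy--Schwarz inequality is tight.
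    As the~$\theta_i$ are distinct, exactly one block~$b_i$ is non-zero, and $b\in S_i$.
    Conversely, the points of~$S_i$ are unit vectors that satisfy both equations.
\end{proof}

\begin{proof}[Proof of \cref{thm:quadrics}]
    We construct a set~$A$ with $\dDH(B,A)\leq 1$, such that $\dDH(A,B)>1$ if and only if~$Q$ has a zero in the product of the open unit balls.
    The theorem then follows from \cref{lem:balls}.

    \subparagraph*{Construction of~$A$.}
    Let $\widehat{Q}(\alpha,\beta):=\beta^2Q(\alpha/\beta)$ be the homogenization of~$Q$.
    We use the linear maps $\alpha_i(a):=(\theta_i^{-1}\sigma_i)\,a_i$ for $1\leq i\leq k$ and $\beta(a):=4a_0-a_*$, and define
    \[
        A:=\bigl\{a\mid\norm{a}^2=a_0,\ \ \widehat{Q}(\alpha(a),\beta(a))=0\bigr\}.
    \]
    Both~$A$ and~$B$ are compact.
    The point $a^\circ:=(4/17,1/17,0,\ldots,0)$ lies in~$A$.
    By \cref{lem:B}, every $b\in B$ satisfies
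    \[
        \norm{a^\circ-b}^2=\norm{b}^2+\frac{1-8b_*-2b_0}{17}\leq\frac{33}{32}-\frac{9}{85}<1.
    \]
    Thus $\dDH(B,A)\leq 1$.

    \subparagraph*{There is no such zero.}
    Let $a\in A$.
    There is an index $i\geq 1$ with $\norm{\alpha_i(a)}\geq\beta(a)$.
    This is trivial if $\beta(a)\leq 0$, and otherwise it holds because $\alpha(a)/\beta(a)$ is a zero of~$Q$.
    Using $\norm{a}^2=a_0\geq 0$, we get
    \begin{align*}
        \dist(a,S_i)^2&=1+a_0-2\theta_ia_*-2\sigma_i\norm{a_i}\\
        &=1+(1-8\theta_i)a_0+2\theta_i\bigl(\beta(a)-\norm{\alpha_i(a)}\bigr)\leq 1.
    \end{align*}
    As $S_i\subseteq B$, it follows that $\dDH(A,B)\leq 1$.

    \subparagraph*{There is such a zero~$\alpha^*$.}
    For $\delta\geq 0$, let~$g(\delta)$ be the vector with $g_*=4\delta-1$, $g_0=\delta$ and $g_i=(\sigma_i^{-1}\theta_i)\,\alpha_i^*$ for $i\geq 1$.
    Then $\beta(g(\delta))=1$ and $\alpha(g(\delta))=\alpha^*$.
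    So $a(\delta):=\delta\,g(\delta)/\norm{g(\delta)}^2$ lies in~$A$, and it tends to the origin as $\delta\to 0$.

    For $b\in S_i$ with $i\geq 1$, we have $\ip{g(0)}{b}\leq\theta_i(\norm{\alpha_i^*}-1)<0$.
    For $b\in S_0$, we have $\ip{g(0)}{b}=-\theta_0<0$.
    By compactness, there is an open neighborhood~$U$ of $S_0\cup\cdots\cup S_k$ on which $\ip{g(\delta)}{b}<0$ for all small $\delta>0$.
    Hence $\norm{a(\delta)-b}>\norm{b}\geq 1$ for $b\in B\cap U$.
    On the compact set $B\setminus U$, the norm is bounded below by a constant greater than~$1$.
    So for small $\delta>0$, all points of the compact set~$B$ have distance more than~$1$ from~$a(\delta)$.
    Thus $\dDH(A,B)>1$.
\end{proof}

\section{Membership in \texorpdfstring{\UR and \PTIME}{UR and P}}
\label{sec:membership}

Both \UR and \PTIME are closed under intersection, so it suffices to treat \DirectedHausdorff.
Let $\mathcal{B}(a,r)$ be the closed ball with center~$a$ and radius~$r$.
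We use that
\begin{equation}
    \label{eqn:empty_ball}
    \dDH(A,B)>t\iff\exists a\in A,\ r>t:\ \mathcal{B}(a,r)\cap B=\emptyset.
\end{equation}

\begin{lemma}
    \label{lem:UR}
    For fixed~$s$, $\DirectedHausdorff(2,s)$ is in \UR.
\end{lemma}

\begin{proof}
    We take~$a$ and~$r$ from~\eqref{eqn:empty_ball} as a real certificate for no-instances.
    The set~$B$ is a union of at most~$3^s$ sets, each given by prescribing the signs of its polynomials.
    A condition $P>0$ can be replaced by $P=u^2$ and $uu'=1$ with new variables~$u,u'$, and likewise for $P<0$.
    Membership in the ball takes one more quadratic equation and one more variable.
    So we have to check that at most~$3^s$ systems of at most $2s+1$ quadratic equations are infeasible.
    By \cref{thm:algorithms}(ii), a real RAM can do this in polynomial time.
    The claim follows from \cref{thm:algorithms}(iii).
\end{proof}

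\begin{lemma}
    \label{lem:linear}
    For fixed~$s$, $\DirectedHausdorff(1,s)$ is in \PTIME.
\end{lemma}

\begin{proof}
    Let the columns of a rational matrix~$L$ form a basis of the span of the at most~$2s$ normal vectors of the atoms.
    Both sets are invariant under translations orthogonal to this span, so we may intersect them with it.
    After substituting~$L\xi$ for the points, \eqref{eqn:empty_ball} becomes a sentence with at most $4s+1$ variables, and \cref{thm:algorithms}(i) applies.
\end{proof}

For a single quadric, we replace both quantifiers over~$\R^n$ by quantifiers over scalars.
The next lemma handles the outer one.

\begin{lemma}
    \label{lem:finsler}
    Let~$f$ and~$h$ be quadratic polynomials with homogenizations~$F$ and~$H$ of degree two.
    Assume that~$f$ has a real zero and that its degree is not~$1$.
    Then~$h$ is positive at some zero of~$f$ if and only if
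    \[
        \exists\eps>0\sepdot\forall\mu\in\R:\ \eps I-H+\mu F\not\succ 0.
    \]
\end{lemma}

\begin{proof}
    By \cref{thm:slemma}(ii), the displayed condition says that~$H$ is positive at some zero of~$F$.
    Let~$\Pi$ be the hyperplane on which the homogenizing variable vanishes.
    It suffices to show that every zero $x\in\Pi$ of~$F$ is a limit of zeros outside of~$\Pi$.

    If~$F$ is semidefinite, then its zeros form a linear subspace.
    This subspace is not contained in~$\Pi$, because~$f$ has a zero, and the claim follows.

    If~$F$ is indefinite, then it takes both signs in every neighborhood of~$x$.
    Indeed, either its gradient at~$x$ is non-zero, or $F(x+y)=F(y)$ for all~$y$.
    Suppose that some open ball around~$x$ contains no zero outside of~$\Pi$.
    Then~$F$ has opposite constant signs on the two open half-balls.
    So~$F$ vanishes on an open subset of~$\Pi$, and~$f$ has no terms of degree two.
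    As~$F$ is indefinite, $f$ is not constant and hence has degree~$1$, a contradiction.
\end{proof}

\begin{lemma}
    \label{lem:one_quadric}
    $\DirectedHausdorff(2,1)$ is in \PTIME.
\end{lemma}

\begin{proof}
    We may replace both sets by their closures.
    A non-empty set $\{f\neq 0\}$ is dense in $\R^n=\{0=0\}$.
    A non-empty set $\{f<0\}$ has closure $\{f\leq 0\}$, since each local minimum of a quadratic polynomial is global.
    So we may assume that each set has the form $\{f=0\}$ or $\{f\leq 0\}$.

    \subparagraph*{Eliminating the points of~$B$.}
    A ball misses $\{g\leq 0\}$ if and only if~$g$ is positive on it.
    It misses $\{g=0\}$ if and only if~$g$ or~$-g$ is positive on it.
    We treat the two signs separately.
    So let $g(x)=x^{\mathsf T}Mx+2\ip{c}{x}+g_0$.
    We claim that, for $r>0$, the polynomial~$g$ is positive on $\mathcal{B}(a,r)$ if and only if there is a $\lambda>0$ with
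    \begin{equation}
        \label{eqn:dual}
        M+\lambda I\succ 0\quad\text{and}\quad\min_{x\in\R^n}\Bigl(g(x)+\lambda\bigl(\norm{x-a}^2-r^2\bigr)\Bigr)>0.
    \end{equation}
    Sufficiency is clear.
    For necessity, let $m>0$ be the minimum of~$g$ on the ball.
    \Cref{thm:slemma}(i) gives a $\lambda\geq 0$ for which the function in~\eqref{eqn:dual} is at least~$m$ everywhere.
    In particular, $M+\lambda I$ is positive semidefinite.
    Increasing~$\lambda$ by $m/(2r^2)$ yields~\eqref{eqn:dual}.

    The minimum in~\eqref{eqn:dual} equals $g_0+\lambda(\norm{a}^2-r^2)-(c-\lambda a)^{\mathsf T}(M+\lambda I)^{-1}(c-\lambda a)$.
    Multiplying it by $\det(M+\lambda I)>0$ gives a quadratic polynomial $h_{r,\lambda}(a)$.
    Its coefficients are polynomials in~$r$ and~$\lambda$ of degree~$O(n)$.

    \subparagraph*{Eliminating the points of~$A$.}
    If $A=\{f\leq 0\}$, we replace~$f$ by $f+w^2$, where~$w$ is a new variable that does not occur in~$h_{r,\lambda}$.
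    If $A=\{f=0\}$ and~$f$ has degree~$1$, we replace~$f$ by~$f^2$.
    Now \cref{lem:finsler} applies.
    The polynomial~$g$ is positive on some ball $\mathcal{B}(a,r)$ with $a\in A$ and $r>t$ if and only if
    \[
        \exists r>t,\ \lambda>0,\ \eps>0\sepdot\forall\mu\in\R:\quad
        M+\lambda I\succ 0\ \land\ \eps I-H_{r,\lambda}+\mu F\not\succ 0.
    \]
    Positive definiteness means that all leading principal minors are positive.
    These minors are polynomials of degree~$O(n^2)$ in four variables.
    They, and the coefficients of~$h_{r,\lambda}$, can be computed in polynomial time by interpolation.
    We finish by \cref{thm:algorithms}(i).
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
    Part~(i) follows from \cref{lem:linear,lem:one_quadric}.
    Part~(ii) follows from \cref{thm:quadrics,lem:UR}.
    Part~(iii) follows from \cref{thm:cubic}, because both unrestricted problems are in \UER~\cite{DKMR,JKM}.
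\end{proof}

\section{Compact Sets}
\label{sec:compact}

\begin{proof}[Proof of \cref{cor:compact}]
    All upper bounds remain valid, and the sets in \cref{thm:quadrics} are compact.
    So we only need to consider $d\geq 3$.

    Let~$f$ have degree exactly three in $n\geq 2$ variables.
    Choose a direction in which its leading form does not vanish.
    On every line with this direction, $f$ takes positive, negative and zero values.
    Hence every atom with polynomial~$f$ defines an unbounded set.
    A compact instance with $(d,s)=(3,1)$ therefore has $n=1$ or has degree at most two.
    It can be decided in polynomial time by \cref{thm:algorithms}(i) or \cref{lem:one_quadric}.

    It remains to prove \UER-hardness for $(d,s)=(3,2)$ and $(d,s)=(4,1)$.
    Let $B:=Z$ be the set from \cref{lem:form}, which is non-empty by \cref{lem:sphere}(i).
    It is defined by the two equations $\norm{p}^2=1$ and $T(p)=1$.
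    It is also defined by one equation of degree four, obtained by summing the squares of its quadratic equations.
    Let~$A$ be the unit sphere in the subspace of the $\tx$-coordinates.
    It is defined by two quadratic equations, or by one of degree four.

    Let $a\in A$ correspond to the unit vector~$x$, and let $p\in Z$.
    As $\norm{\tx}=1/2$, we have $\norm{a-p}^2=2-2\ip{x}{\tx}\geq 1$, with equality if and only if $\tx=x/2$.
    Thus $\dDH(B,A)=1$.
    Since~$Z$ is compact, $\dDH(A,B)\leq 1$ holds if and only if all unit vectors are good.
\end{proof}

\section{Open Problems}
\label{sec:open}

\Cref{thm:main} covers every fixed number of atoms.
With unboundedly many atoms, the problem is \UER-complete from degree two on~\cite{JKM,SS}.
One combination is left.

\begin{openproblem}
    What is the complexity of \Hausdorff for Boolean combinations of arbitrarily many linear inequalities?
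\end{openproblem}

For general semi-algebraic sets, even a doubly exponential approximation is hard~\cite[Corollary~2]{JKM}.
Our reduction for cubics creates no comparable gap, so we do not obtain such a statement.

\begin{openproblem}
    Is it \UER-hard to approximate the Hausdorff distance of two cubic hypersurfaces within a constant factor?
\end{openproblem}

\end{document}
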